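\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{On the Number of Steiner Points in Random Steiner Minimal Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the shortest network connecting $n$ independent random points in the Euclidean plane. We prove that its number of Steiner points, divided by $n$, converges almost surely to a constant in $(0,1)$ which does not depend on the density of the points. The frequencies of the terminal degrees and of the sizes of the full components converge as well. For uniform points in a square, we also obtain a limit law for the shapes of the full components, and we show that all Steiner trees of asymptotically minimal length have the same limits. The proof replaces a terminal by a small convex body. The optimal length then satisfies an approximate Hamilton--Jacobi equation, which lets the Aizenman--Wehr argument control the directions of the edges.
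\end{abstract}

\section{Introduction}

A \textbf{Steiner minimal tree} (SMT) for a finite set $X$ in the plane is a shortest connected set containing $X$. It may branch at points outside $X$, and the choice of these points is what makes the problem hard. Call an embedded tree with straight edges a \textbf{Steiner tree} for $X$ if its vertex set contains $X$, the other vertices have degree three, and adjacent edges meet at angles of at least $120^\circ$. Every SMT is a Steiner tree~\cite{GP}. The points of $X$ are the \textbf{terminals} and the other vertices are the \textbf{Steiner points}. Cutting a Steiner tree $T$ at its terminals splits it into \textbf{full components}. A full component with $k$ terminals has $k-2$ Steiner points. So, if $T$ has $n$ terminals, $s(T)$ Steiner points and $N_k(T)$ full components with $k$ terminals, then
\begin{equation}\label{eq:euler}
\sum_{k\ge2}(k-1)N_k(T)=n-1,\qquad s(T)=n-1-\sum_{k\ge 2}N_k(T).
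\end{equation}

For random terminals, the law of large numbers for the \emph{length} of the SMT is classical~\cite{BHH,St}. Much less is known about its \emph{structure}. For the minimal spanning tree, Steele, Shepp and Eddy~\cite{SSE} proved in 1987 that the frequency of each degree converges, and Aldous and Steele~\cite{AS} identified the local limit. These results rest on the greedy description of that tree. No such description is available for the SMT, whose computation is NP-hard~\cite{GGJ}. The closest result that we know is due to Bern~\cite{Be} (see also~\cite{HY}), who showed in 1988 that the expected minimum number of Steiner points in a shortest rectilinear tree grows linearly. To our knowledge, it has remained open whether the proportion of Steiner points in the random Euclidean SMT converges, even in expectation. See~\cite[Section~2.5]{Te} for other questions on random Steiner trees. Our first theorem settles this problem.

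\begin{theorem}[Number of Steiner Points]\label{thm:main}
There are constants $\sigma\in(0,1)$ and $\alpha_2,\alpha_3,\ldots\geq0$, with $\sum_k\alpha_k=1-\sigma$, such that the following holds. Let $U_1,U_2,\ldots$ be i.i.d.\ points in the plane with an arbitrary density, and let $T_n$ be an SMT for $\{U_1,\ldots,U_n\}$. Then, almost surely,
\[
\frac{s(T_n)}n\to\sigma\qquad\text{and}\qquad \frac{N_k(T_n)}n\to\alpha_k\quad\text{for all }k\ge2.
\]
In addition, the proportions of terminals of degree one and two converge almost surely to $\sigma$ and $1-\sigma$ respectively.
\end{theorem}

The second theorem describes the shapes of the full components, and shows that exact minimality is not needed. We write $A(\Gamma)$ for the set of terminals of a full component $\Gamma$.

\begin{theorem}[Shapes of Full Components]\label{thm:shape}
For every bounded, measurable, translation-invariant function $h$ on the finite subsets of the plane, there is a constant $\Lambda(h)$ with the following property. Let $U_1,U_2,\ldots$ be i.i.d.\ uniform points in $[0,1]^2$. Almost surely, for every sequence of Steiner trees $T_n$ for $\{U_1,\ldots,U_n\}$ whose length is $1+o(1)$ times the minimum,
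\[
\frac1n\sum_{\Gamma}h\big(\sqrt n\,A(\Gamma)\big)\to\Lambda(h),
\]
where the sum is over the full components of $T_n$. In particular, $s(T_n)/n\to\sigma$ and $N_k(T_n)/n\to\alpha_k$.
\end{theorem}

The main obstacle is that we do not know whether the SMT near a terminal is determined by the nearby terminals. In principle, two families of trees could have the same asymptotic length and different statistics, like two coexisting phases. We exclude this by the argument with which Aizenman and Wehr~\cite{AW} excluded first-order transitions in planar disordered systems. It applies because a square of side $\ell$ can be decoupled from its exterior at cost $O(\ell)$, which is the order of the Gaussian fluctuations inside it. Such patching estimates go back to~\cite{BHH}, and Su~\cite{Su} recently used them to study the fluctuations of the length of planar random tours.

The Aizenman--Wehr argument only controls the mean response of the optimal length to a local change of the input. Most of our work consists of reading the structure of the tree from this response. There are two steps. First, we replace a terminal by many points on a small convex curve and vary the curve. By an approximate Hamilton--Jacobi equation, the response measures those Fourier modes of the edge directions which are conserved at Steiner points. Second, a full component can be recognized from the direction of a single edge, by Maxwell's formula. A very large component might imitate the direction of a small one, and we show by a packing argument that this is rare. We do not prove that the whole tree has a local limit; see Section~\ref{sec:problems}.

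Section~\ref{sec:forces} introduces forces and conserved currents. Section~\ref{sec:probe} computes the response to a small curve, and Section~\ref{sec:aw} contains the Aizenman--Wehr argument. Both theorems are proved in Section~\ref{sec:count}.

We identify the plane with $\mathbb C$ and write $x\cdot y$ for the Euclidean inner product, $B(z,r)$ for the open disc and $Q_L:=[0,L]^2$. The length (one-dimensional Hausdorff measure) of a set $T$ is $|T|$, and $\#X$ is the cardinality of $X$. A \textbf{network} is a compact connected set of finite length. Networks are arcwise connected and rectifiable, and their length is lower semicontinuous under Hausdorff convergence (Go\l\k{a}b's theorem); see~\cite[Chapter~3]{Fa}. For a Poisson process $\Phi$ of intensity $\lambda$, we use the Mecke formula $\E\sum_{z\in\Phi}f(z,\Phi\setminus\{z\})=\lambda\int\E f(z,\Phi)\,dz$ and its multivariate version~\cite[Chapter~4]{LP}.

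\section{On Forces and Conserved Currents}\label{sec:forces}

In this section, we show that certain sums over the edges at a terminal are determined by the first variation of length. If $v$ is an endpoint of an edge $e$, let $\nu(e,v)$ be the unit vector along $e$ that points towards $v$.

\begin{definition}[Currents]
A \textbf{current} is a function $\varphi$ on the unit circle which is a finite sum of functions $u\mapsto\re(cu^{6l+1})$, with $c\in\mathbb C$ and $l\in\mathbb Z$.
\end{definition}

Since $6l+1$ is coprime to $6$, every current satisfies
\begin{equation}\label{eq:cons}
\varphi(-u)=-\varphi(u),\qquad \varphi(u)+\varphi(e^{2\pi i/3}u)+\varphi(e^{-2\pi i/3}u)=0.
\end{equation}
Thus, the values $\varphi(\nu(e,v))$ sum to zero over the two ends of an edge, and over the three edges at a Steiner point. The same is true of the vectors $\nu(e,v)$.

\begin{lemma}\label{lem:Psi}
For every current $\varphi$, there is a bounded uniformly continuous function $\Psi:\mathbb C\to\mathbb R$ such that
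\[
\sum_j\varphi(u_j)=\Psi\Big(\sum_j u_j\Big)
\]
for every nonempty family of unit vectors with mutual angles at least $120^\circ$. If the angles are only at least $120^\circ-\theta$, the identity holds up to an error which tends to zero uniformly as $\theta\to0$.
\end{lemma}

\begin{proof}
Such a family has at most three vectors. Let $p$ be its sum. If $p=0$, the family is an antipodal pair or a regular triple, and the left side vanishes by~\eqref{eq:cons}. If $0<|p|<1$, the family is a pair determined by $p$. If $|p|=1$, it is $\{p\}$ or $\{e^{\pm\pi i/3}p\}$, and both give $\varphi(p)$ by~\eqref{eq:cons}. No other value of $p$ occurs. This defines $\Psi$ on the closed unit disc. It is continuous since the families form a compact space. Put $\Psi(p):=\Psi(p/|p|)$ for $|p|>1$. The last assertion follows by compactness.
\end{proof}

Fix a smooth function $\chi:\mathbb C\to[0,1]$ which equals $1$ on $B(0,1)$, is supported in $B(0,2)$, and satisfies $|\nabla\chi|\le2$. If $T$ is a finite union of networks with unit tangent $\tau$, the \textbf{force} of $T$ at $z$ is the vector
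\[
p_z(T):=\int_T\big(\tau(x)\cdot\nabla\chi(x-z)\big)\,\tau(x)\,d\mathcal H^1(x).
\]
If $T$ has straight edges, integrating along each edge gives
\begin{equation}\label{eq:force}
p_z(T)=\sum_v\chi(v-z)\sum_{e\ni v}\nu(e,v),
\end{equation}
to which Steiner points do not contribute. Let $\Theta_{z,y}(x):=x+\chi(x-z)y$. The area formula and the inequality $\sqrt{1+a}\le1+a/2$ give
\begin{equation}\label{eq:deform}
|\Theta_{z,y}(T)|\le|T|+y\cdot p_z(T)+2|y|^2\,|T\cap B(z,2)|.
\end{equation}

\section{On Probing a Terminal}\label{sec:probe}

This section is deterministic. We show that, if $T$ is nearly optimal, then $\Psi(p_z(T))$ can be read from the optimal values for two modified terminal sets.

Fix a current $\varphi$ and the corresponding $\Psi$. After multiplying $\varphi$ by a constant, assume that $|\varphi|+|\varphi''|\le\frac12$, where the derivatives are taken in the angle. For $s\in[0,1]$, the function $1+s\varphi$ is the support function of a smooth strictly convex body $K_s\subseteq B(0,2)$ with $0$ in its interior. Its perimeter is $2\pi$ for every $s$, since $\varphi$ is odd.

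Below, $t>0$ is sufficiently small. Constants $C$ may depend on $\varphi$ and on the parameters $R$ and $\lambda$ introduced later. We write $o_t(1)$ for a quantity that tends to zero with $t$, uniformly in everything except $\varphi$, $R$ and $\lambda$.

\subsection{A Fixed Boundary Condition}

A \textbf{boundary condition} $a$ consists of a nonempty finite subset $P$ of a circle $\partial B(0,r)$, where $3<r<4$, and a partition of $P$. For a nonempty compact $E\subseteq B(0,1)$, let $f_a(E)$ be the infimum of $|M|$ over the finite unions of networks $M$ such that $M\cup E\cup P$ becomes connected when each block of the partition is identified to a point. Note that $E$ itself is free of charge.

We only use sets $E$ that are finite or are smooth strictly convex bodies. For these, the infimum is attained for the usual reason: every competitor contains a graph with a bounded number of vertices which is still a competitor, and one can straighten its edges and minimize over the positions of its vertices. We always take a minimizer of this form. It is a forest with straight edges in $\overline B(0,r)$, and its vertices outside $P\cup E$ are Steiner points with angles $120^\circ$. If $E$ is a convex body, then every edge that meets $E$ is the shortest segment from its other endpoint to $E$, and no component of $M$ meets $E$ twice.

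Let $|z|\le\frac12$, and let $E$ be $z+tK_s$ or a finite subset of its boundary. Inside $B(z,2)$, one may replace $M$ by the circle $\partial B(z,2)$, a radius and the curve $z+t\partial K_s$. Hence, every minimizer satisfies
\begin{equation}\label{eq:16}
|M\cap B(z,2)|\le 4\pi+2+2\pi t\le16 .
\end{equation}

\begin{lemma}[Hamilton--Jacobi Equation]\label{lem:HJ}
The function $G_a(z,s):=f_a(z+tK_s)$ is Lipschitz on $\overline B(0,\frac12)\times[0,1]$, and $0\le f_a(\{z\})-G_a(z,s)\le Ct$. At every interior point where it is differentiable,
\begin{gather}
G_a(z+y,s)\le G_a(z,s)+y\cdot\nabla_zG_a(z,s)+32|y|^2\quad\text{if }|z+y|\le\tfrac12,\label{eq:semi}\\
t^{-1}\partial_sG_a=\Psi(\nabla_zG_a)+o_t(1).\label{eq:HJ}
\end{gather}
\end{lemma}

\begin{proof}
Let $K:=z+tK_s$ and let $M$ be a minimizer for $K$. A competitor for $\{z\}$ is a competitor for $K$. Conversely, adding $\partial K$ and a segment from $z$ to $\partial K$ turns $M$ into a competitor for $\{z\}$. This proves the comparison with $f_a(\{z\})$.

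By~\eqref{eq:16} and the coarea inequality, some circle around $z$ of radius in $(1,2)$ avoids the vertices of $M$ and meets $M$ transversally in at most $16$ points. Inside this circle, every component of $M$ has at most one leaf on $K$, and its other leaves are on the circle. So $M$ has at most $16$ Steiner points in $B(z,1)$ and at most $16$ edges that meet $K$. Reattaching these edges when $(z,s)$ varies shows that $G_a$ is Lipschitz.

Let $\nu_j$ be the directions of these edges, pointing towards $K$, and let $v_j$ be their other endpoints. One has
\[
\dist(v_j,z+tK_s)=\max_{|u|=1}\big((v_j-z)\cdot u-t-ts\varphi(u)\big),
\]
with the unique maximizer $u=-\nu_j$. Thus, reattaching the edges gives an upper bound for $G_a$ which is differentiable at $(z,s)$ and equals $G_a$ there. If $G_a$ is differentiable at $(z,s)$, it follows that
\begin{equation}\label{eq:derivs}
\nabla_zG_a=\sum_j\nu_j,\qquad\partial_sG_a=t\sum_j\varphi(\nu_j).
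\end{equation}
By~\eqref{eq:force}, the first sum is $p_z(M)$. The map $\Theta_{z,y}$ translates $K$ by $y$ and fixes $P$. So~\eqref{eq:semi} follows from~\eqref{eq:deform} and~\eqref{eq:16}.

The angles between the $\nu_j$ may be small, so Lemma~\ref{lem:Psi} does not apply to them directly. We pass to a larger scale. Let $\kappa:=(2t)^{1/17}$, so that $K\subseteq B(z,\kappa^{17})$. For some $\rho\in\{1,\kappa,\ldots,\kappa^{16}\}$, the annulus $\{\kappa\rho<|x-z|<\rho\}$ contains no Steiner point. Choose a circle around $z$ of radius in $(\kappa\rho,2\kappa\rho)$ which is transversal to $M$, and let $x_l$ be the intersection points. From $x_l$, the edge continues outwards in a straight line to a point $y_l\in\partial B(z,\rho)$. Let $\nu'_l$ be the direction from $y_l$ to $x_l$. By conservation inside the small circle,
\begin{equation}\label{eq:transfer}
\sum_j\nu_j=\sum_l\nu'_l,\qquad\sum_j\varphi(\nu_j)=\sum_l\varphi(\nu'_l).
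\end{equation}

Suppose that the angle $y_1zy_2$ is at most $120^\circ-\theta$. Then the SMT for $\{z,y_1,y_2\}$ has length at most $(2-c(\theta))\rho$, where $c(\theta)>0$. Replace $[x_1,y_1]$ and $[x_2,y_2]$ by this tree together with $[z,x_1]$ and $[z,x_2]$. This preserves connectivity and saves at least $(c(\theta)-8\kappa)\rho$. Therefore $c(\theta)\le8\kappa$. Since $\nu'_l=(z-y_l)/\rho+O(\kappa)$, the angles between the $\nu'_l$ are at least $120^\circ-o_t(1)$. Now~\eqref{eq:HJ} follows from~\eqref{eq:derivs}, \eqref{eq:transfer} and Lemma~\ref{lem:Psi}.
\end{proof}

The next lemma simulates a convex body by finitely many terminals.

\begin{lemma}\label{lem:finite}
For $s\in\{0,1\}$, there is a finite set $E_s\subseteq t\partial K_s$ such that, for all boundary conditions $a$ and all $|z|\le\frac12$,
\[
-t^2\le f_a(z+E_s)-G_a(z,s)-2\pi t\le0 .
\]
\end{lemma}

\begin{proof}
The upper bound follows by adding the boundary of $K:=z+tK_s$ to a minimizer for $K$. For the lower bound, let $M$ be a minimizer for $z+E_s$. Put $d:=\dist(\cdot,K)$ and $n(r):=\#(M\cap\{d=r\})$. By~\eqref{eq:16}, $\int_0^1n(r)\,dr\le16$. Fix $r_0\in(0,1)$ with $16/\log(1/r_0)<t^2/2$. Then $rn(r)\le t^2/2$ for some $r\in(r_0,1)$. Delete $M\cap\{d<r\}$ and join the $n(r)$ cut points to $K$. This gives
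\[
G_a(z,s)\le f_a(z+E_s)-|M\cap\{d\le r_0\}|+t^2/2 .
\]

It remains to show that $|M\cap\{d\le r_0\}|\ge2\pi t-t^2/2$ for all $a$ and $z$, provided that $E_s$ is sufficiently dense in the curve. Every component of $M\cap\{d\le r_0\}$ that meets $z+E_s$ reaches $\{d=r_0\}$. So there are at most $16/r_0$ such components. Suppose that the bound fails along a sequence of sets $E_s$ that become dense. Translate by $-z$ and pass to a subsequence along which the number of these components is constant and each of them converges in the Hausdorff metric. The limits cover $t\partial K_s$, which has length $2\pi t$. This contradicts Go\l\k{a}b's theorem.
\end{proof}

\subsection{The Penalized Problem}

A \textbf{weight} of range $R$ is a bounded measurable function $w$ on locally finite sets such that $w(\xi)$ depends only on $\xi\cap B(0,R)$. For $z\in X$, put $w_z(X):=w((X\setminus\{z\})-z)$. Until the end of Section~\ref{sec:aw}, fix a weight of range $R\ge10$ such that
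\begin{equation}\label{eq:hardcore}
|w|\le1,\qquad w(\xi)=0\ \text{ whenever }\ \xi\cap B(0,5)\ne\emptyset .
\end{equation}
All squares are closed and parallel to the axes. For a square $Q$, let $Q^-$ be the set of its points at distance more than $R$ from $\partial Q$.

\begin{definition}[Penalized Length]
For $|\eps|\le1$, let
\begin{align*}
H(X,T,Q)&:=\sum_{z\in X\cap Q^-}w_z(X)\,\Psi(p_z(T)),\\
F_\eps(X,Q)&:=\inf_T\big(|T|+\eps H(X,T,Q)\big),
\end{align*}
where the competitors are the networks $T$ with $(X\cap Q)\cup\partial Q\subseteq T\subseteq Q$.
\end{definition}

For a given number of terminals, $F_\eps$ is upper semicontinuous as a function of the terminals and of the coefficients $w_z(X)1_{Q^-}(z)$. Hence it is measurable. Terminals with nonzero weight are at least $5$ apart. This gives the following property, which will be used repeatedly:
\begin{equation}\label{eq:local}
\parbox{0.8\textwidth}{If $X$ and $T$ are modified only inside a set $U$, then $H$ changes by at most $C$ times the area of $U+B(0,1)$.}
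\end{equation}

Let $\mathcal Y:=\{\sqrt t,\,i\sqrt t\}$. Omitting $Q$ from the notation, define
\begin{align*}
\Pi_\eps(Y,z)&:=t^{-1}\big(F_\eps(Y\cup(z+E_1))-F_\eps(Y\cup(z+E_0))\big),\\
V_\eps(Y,z)&:=t^{-1/2}\sum_{y\in\mathcal Y}\big|2F_\eps(Y\cup\{z\})-F_\eps(Y\cup\{z+y\})-F_\eps(Y\cup\{z-y\})\big|.
\end{align*}
The first quantity is the response to the probe. The second measures the failure of differentiability at $z$.

\begin{proposition}[The Probe Reads the Current]\label{prop:probe}
Let $|\eps|\le t^2$. Let $I$ be a square of side $\frac12$ and center $c$, and assume that $B(c,4)\subseteq Q\setminus Y$. Then:
\begin{enumerate}[label=(\roman*)]
\item $\int_IV_\eps(Y,z)\,dz\le C\sqrt t$.
\item If $z\in I$ and $T$ attains $F_\eps(Y\cup\{z\},Q)$ up to an error of at most $t$, then
\[
\big|\Psi(p_z(T))-\Pi_\eps(Y,z)\big|\le o_t(1)+Ct^{-1/4}V_\eps(Y,z).
\]
\end{enumerate}
\end{proposition}

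\begin{proof}
Assume $c=0$. Let $\mathcal E$ consist of the sets $\{z\}$, $z+E_0$ and $z+E_1$ for $|z|\le\frac12$.

\begin{claim}\label{cl:reduce}
There are finitely many boundary conditions $a$ and numbers $c_a$ such that $f:=\min_a(c_a+f_a)$ satisfies $|F_\eps(Y\cup E)-f(E)|\le Ct^2$ for all $E\in\mathcal E$.
\end{claim}
\begin{proof}
Let $E\in\mathcal E$ and let $T'$ be any competitor for $Y\cup E$. Choose $r\in(3,4)$ such that $P:=T'\cap\partial B(0,r)$ is finite. Partition $P$ according to the components of $T'\setminus B(0,r)$, each of which meets $P$. This defines a boundary condition $a$. Put
\[
c_a:=|T'\setminus B(0,r)|+\eps H(Y\cup E,T',Q).
\]
Then $c_a+f_a(E)$ is at most the penalized length of $T'$. On the other hand, for every $E'\in\mathcal E$, one can glue a minimizer for $f_a(E')$ to $T'\setminus B(0,r)$. By~\eqref{eq:local}, this gives $F_\eps(Y\cup E')\le c_a+f_a(E')+C|\eps|$. So the infimum of $c_a+f_a$ over all pairs $(a,c_a)$ obtained in this way is within $C|\eps|$ of $F_\eps(Y\cup\cdot)$ on $\mathcal E$. For a finite set $E$, the function $z\mapsto f_a(z+E)$ is $\#E$-Lipschitz. Hence, finitely many pairs attain the infimum up to $t^2$ on all of $\mathcal E$.
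\end{proof}

Replacing $F_\eps(Y\cup\cdot)$ by $f$ changes $\Pi_\eps$ and $V_\eps$ by $O(t)$. So it is enough to treat the corresponding functions $\Pi(z)$ and $V(z)$ defined from $f$, which are continuous. Write $f(z):=f(\{z\})$, and define the vector $q(z)$ by $q(z)\cdot y=f(z+y)-f(z)$ for $y\in\mathcal Y$. With a sufficiently large constant $C$, call $p$ a \emph{slope} at $z$ if
\[
f(z\pm y)\le f(z)\pm p\cdot y+Ct\qquad\text{for all }y\in\mathcal Y .
\]
Then $f(z+y)-f(z)-Ct\le p\cdot y\le f(z)-f(z-y)+Ct$, and hence $|p-q(z)|\le V(z)+C\sqrt t$. Use the uniform continuity of $\Psi$ if $V(z)\le t^{1/4}$, and its boundedness otherwise. One obtains that every slope $p$ at $z$ satisfies
\begin{equation}\label{eq:slope}
|\Psi(p)-\Psi(q(z))|\le o_t(1)+Ct^{-1/4}V(z).
\end{equation}

Let $T$ be as in (ii). Replacing $T\cap B(z,2)$ by a circle and a radius shows, with~\eqref{eq:local}, that $|T\cap B(z,2)|\le C$. The network $\Theta_{z,\pm y}(T)$ is a competitor for $Y\cup\{z\pm y\}$. So~\eqref{eq:deform}, \eqref{eq:local} and Claim~\ref{cl:reduce} show that $p_z(T)$ is a slope at $z$.

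In particular, a slope exists at every $z\in I$. Thus, $d_y(z):=2f(z)-f(z+y)-f(z-y)\ge-Ct$. The function $\psi(z):=f(z)-f(z+y)$ is bounded by $\sqrt t$, and so
\[
\int_Id_y=\int_I\psi-\int_{I-y}\psi\le Ct .
\]
It follows that $\int_I|d_y|\le Ct$, which proves (i).

Let $G:=\min_a(c_a+G_a)$. At almost every $(z,s)$, the derivatives of $G$ are those of some $G_a$ that attains the minimum. So the conclusions of Lemma~\ref{lem:HJ} hold for $G$ almost everywhere. By Lemma~\ref{lem:finite}, in which the two perimeters are equal, and by~\eqref{eq:HJ}, almost every $z\in I$ satisfies
\[
\Pi(z)=\frac{G(z,1)-G(z,0)}t+O(t)=\int_0^1\Psi(\nabla_zG(z,s))\,ds+o_t(1).
\]
Since $|G(\cdot,s)-f|\le Ct$, inequality~\eqref{eq:semi} shows that $\nabla_zG(z,s)$ is a slope at $z$. Hence,~\eqref{eq:slope} gives
\[
|\Pi(z)-\Psi(q(z))|\le o_t(1)+Ct^{-1/4}V(z)
\]
for almost every $z\in I$, and then for every $z\in I$ by continuity. Together with~\eqref{eq:slope} for $p=p_z(T)$, this proves (ii).
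\end{proof}

\section{On the Penalized Length of a Poisson Sample}\label{sec:aw}

Let $\Phi$ be a Poisson process of intensity $\lambda$ in the plane. In this section, we prove that the limiting penalized length per unit area is differentiable at $\eps=0$. We say that a property holds \textbf{with overwhelming probability} (w.o.p.) if it holds outside an event whose probability is $O(L^{-k})$ for every $k$, as $L\to\infty$.

\begin{lemma}\label{lem:basic}
Let $|\eps|\le1$ and $1\le\ell\le L$.
\begin{enumerate}[label=(\roman*)]
\item If $X$ and $X'$ differ in $k$ points of $Q_L$, then $|F_\eps(X,Q_L)-F_\eps(X',Q_L)|\le CL\sqrt k$.
\item Let $Q\subseteq Q_L$ be a square of side $\ell$ and let $Y\subseteq Q_L\setminus Q$ be finite. There is a number $c_\eps(Y)$ such that, for all nonempty finite $\xi\subseteq Q$,
\[
|F_\eps(Y\cup\xi,Q_L)-F_\eps(\xi,Q)-c_\eps(Y)|\le C\ell .
\]
\item The limit $\beta(\eps):=\lim_LL^{-2}\E F_\eps(\Phi,Q_L)$ exists and is concave in $\eps$. For every $\gamma>0$, one has $|L^{-2}F_\eps(\Phi,Q_L)-\beta(\eps)|\le\gamma$ w.o.p.
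\end{enumerate}
\end{lemma}

\begin{proof}
(i). Any $k\ge1$ points of $Q_L$ can be joined to $\partial Q_L$ by a network of length at most $CL\sqrt k$, for instance a square grid of mesh $L/\lceil\sqrt k\rceil$ with one segment for each point. Add this network to a competitor and use~\eqref{eq:local}.

(ii). Let $c_\eps(Y)$ be the infimal penalized length of a network in $Q_L\setminus\operatorname{int}Q$ that contains $Y\cup\partial Q\cup\partial Q_L$, where only terminals at distance more than $R$ from $Q$ are counted in the penalty. The union of such a network and a competitor for $F_\eps(\xi,Q)$ is a competitor for $F_\eps(Y\cup\xi,Q_L)$. Conversely, a competitor $T$ for the latter meets $\partial Q$, because $\xi\ne\emptyset$. So $(T\cap Q)\cup\partial Q$ and $(T\setminus Q)\cup\partial Q$ are competitors for the two smaller problems. In both directions, the lengths and the penalties add up to within $C\ell$.

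(iii). Place $\lfloor L/\ell\rfloor^2$ squares $b$ of side $\ell$ in a grid in a corner of $Q_L$. Let $k$ be the number of points of $\Phi\cap Q_L$ outside them. Remove these points by (i), and cut or glue along the grid as in (ii). This gives
\[
\Big|F_\eps(\Phi,Q_L)-\sum_bF_\eps(\Phi,b)\Big|\le CL^2/\ell+CL\sqrt k .
\]
For fixed $\ell$, the last term is $O(L^{3/2})$ in expectation and w.o.p. The variables $F_\eps(\Phi,b)$ are i.i.d.\ and have all moments by (i). So, for every $\gamma>0$, their average is within $\gamma$ of its mean w.o.p. Letting $L\to\infty$ and then $\ell\to\infty$ proves both convergence statements. Finally, $F_\eps$ is an infimum of affine functions of $\eps$, so $\beta$ is concave.
\end{proof}

Let $\eps_j\to0$, let $L_j\to\infty$ be integers, and put
\[
D_j(X):=F_{\eps_j}(X,Q_{L_j})-F_{-\eps_j}(X,Q_{L_j}).
\]
For a square $Q$ with corners in $\mathbb Z^2$ and a finite $\xi\subseteq Q$, let $g^j_Q(\xi)$ be the average of
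\[
\E\Big[D_j\big((\Phi\setminus(Q+x))\cup(\xi+x)\big)-D_j(\Phi)\Big]
\]
over all $x\in\mathbb Z^2$ with $Q+x\subseteq Q_{L_j}$. The next lemma says that the two penalized problems have the same mean response in the limit. Its proof is the argument of Aizenman and Wehr~\cite{AW}, adapted to the present setting.

\begin{lemma}[Equality of the Mean Responses]\label{lem:AW}
For every such $Q$ and every finite $\xi\subseteq Q$, one has $g^j_Q(\xi)\to0$. Also, $g^j_Q$ is bounded uniformly in $j$ and $\xi$.
\end{lemma}

\begin{proof}
Let $\ell$ be the side of $Q$. One has $|F_\eps(\xi,Q)-F_{-\eps}(\xi,Q)|\le C|\eps|\ell^2$. So, by Lemma~\ref{lem:basic}(ii), changing one nonempty configuration in $Q+x$ into another changes $D_j$ by at most $C\ell+C|\eps_j|\ell^2$. The empty configuration can be made nonempty by adding a corner of $Q+x$. By~\eqref{eq:local}, this changes $D_j$ by at most $C(1+d)$, where $d$ is the distance from the corner to $(\Phi\setminus(Q+x))\cup\partial Q_{L_j}$. Since $\E d\le C\ell$, one obtains
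\[
|g_Q^j|\le C\ell+C|\eps_j|\ell^2 .
\]
Also, by adding the segments $[x_l,x_l']$ to a competitor,
\[
\big|g^j_Q(\{x_1,\ldots,x_k\})-g^j_Q(\{x'_1,\ldots,x'_k\})\big|\le2\sum_l|x_l-x'_l|+C|\eps_j|\ell^2 .
\]
Hence, every subsequence has a further subsequence along which $g^j_Q(\xi)\to g_Q(\xi)$ for all $Q$ and $\xi$, where $g_Q$ is continuous on each $Q^k$ and $|g_Q|\le C\ell$. It is enough to show that $g_Q=0$.

The family $(g_Q)_Q$ is covariant under integer translations. Let $Z_Q:=g_Q(\Phi\cap Q)$. By bounded convergence, $\E Z_Q=0$ and
\[
\E[Z_{Q'}\mid\Phi\cap Q]=Z_Q\qquad\text{whenever }Q\subseteq Q'.
\]
Indeed, this identity holds for each translation $x$ before averaging, and the two sets of translations differ in a fraction $O(1/L_j)$.

Let $v_k:=4^{-k}\E Z_Q^2$ for $Q$ of side $2^k$. Tile a square $Q'$ of side $2^m$, where $m>k$, by squares $b$ of side $2^k$. The variables $Z_b$ are i.i.d., and $\E[Z_{Q'}Z_b]=\E Z_b^2$. Therefore,
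\[
4^{-m}\,\E\Big(Z_{Q'}-\sum_bZ_b\Big)^2=v_m-v_k .
\]
So the bounded sequence $v_k$ increases to a limit $v$. For fixed $k$, the variable $2^{-m}\sum_bZ_b$ converges in law to $N(0,v_k)$ as $m\to\infty$. Letting $k\to\infty$ shows that $2^{-m}Z_{Q'}$ converges in law to $N(0,v)$. But $|2^{-m}Z_{Q'}|\le C$, and hence $v=0$. Thus $Z_Q=0$ a.s.\ for squares of dyadic side, and then for all squares by conditioning. By continuity, $g_Q$ vanishes everywhere.
\end{proof}

\begin{proposition}\label{prop:diff}
The function $\beta$ is differentiable at $0$.
\end{proposition}

\begin{proof}
Choose $\eps_j\downarrow0$. Choose integers $L_j\to\infty$ such that $L_j^{-2}\E F_\eps(\Phi,Q_{L_j})$ is within $\eps_j^2$ of $\beta(\eps)$ for $\eps\in\{0,\pm\eps_j\}$. Fix a small $t$, let $j$ be so large that $\eps_j\le t^2$, and write $\eps=\eps_j$ and $L=L_j$.

Let $T_\pm$ attain $F_{\pm\eps}:=F_{\pm\eps}(\Phi,Q_L)$ up to $\eps$. Since $F_0\le|T_\pm|$,
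\[
\frac{2F_0-F_\eps-F_{-\eps}}\eps\le2+H(\Phi,T_-,Q_L)-H(\Phi,T_+,Q_L).
\]
Tile the plane by squares $I$ of side $\frac12$. If $z\in I\cap Q_L^-$ and $w(Y-z)\ne0$, then the assumption of Proposition~\ref{prop:probe} holds by~\eqref{eq:hardcore}. So the right side is at most $2+\Sigma_1+\Sigma_2$, where
\begin{align*}
\Sigma_1&:=\sum_{z\in\Phi\cap Q_L^-}w_z(\Phi)\,(\Pi_{-\eps}-\Pi_\eps)(\Phi\setminus\{z\},z),\\
\Sigma_2&:=\sum_{z\in\Phi\cap Q_L^-}|w_z(\Phi)|\Big(o_t(1)+Ct^{-1/4}(V_\eps+V_{-\eps})(\Phi\setminus\{z\},z)\Big).
\end{align*}
These sums do not involve $T_\pm$. By the Mecke formula and Proposition~\ref{prop:probe}(i), one has $\E\Sigma_2\le o_t(1)L^2$. The Mecke formula also gives
\[
\E\Sigma_1=\frac\lambda t\int_{Q_L^-}\E\Big[w(\Phi-z)\big(D_j(\Phi\cup(z+E_0))-D_j(\Phi\cup(z+E_1))\big)\Big]dz .
\]
The integrand is bounded, since $E_0\cup E_1$ lies on a network of length $O(t)$. Fix a square $Q$ with integer corners that contains $B(y,R)$ for all $y\in[0,1]^2$. Write $z=x+y$ with $x\in\mathbb Z^2$ and $y\in[0,1)^2$, and condition on $\Phi\cap(Q+x)$. With $\xi:=\Phi\cap Q$, one finds that $L^{-2}\E\Sigma_1$ equals
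\[
\frac\lambda t\int_{[0,1]^2}\E\Big[w(\xi-y)\big(g^j_Q(\xi\cup(y+E_0))-g^j_Q(\xi\cup(y+E_1))\big)\Big]dy+O\Big(\frac1{tL}\Big).
\]
This tends to zero as $j\to\infty$, by Lemma~\ref{lem:AW} and bounded convergence. Therefore,
\[
\limsup_j\frac{2\beta(0)-\beta(\eps_j)-\beta(-\eps_j)}{\eps_j}\le o_t(1).
\]
By concavity, the left side is the nonnegative difference of the two one-sided derivatives of $\beta$ at $0$. Letting $t\to0$ completes the proof.
\end{proof}

\section{Counting Full Components}\label{sec:count}

We now deduce Theorems~\ref{thm:main} and~\ref{thm:shape}. From here on, $\Phi$ has intensity one, and $\beta_0:=\lim_LL^{-2}\E F_0(\Phi,Q_L)$. This constant does not depend on $w$ or $\varphi$. The following definition treats both theorems at once.

\begin{definition}[Stable Statistics]\label{def:stable}
Let $T$ be a Steiner tree for a finite set $X\subseteq\mathbb C$. Given $L$ and $\Phi$, the pair $(X,T)$ is \textbf{$\eta$-admissible} if
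\[
\#\big((X\triangle\Phi)\cap Q_L\big)\le\eta L^2\qquad\text{and}\qquad|T\cap Q_L|\le(\beta_0+\eta)L^2 .
\]
A real function $S(X,T,L)$ is \textbf{stable} with limit $c$ if, for every $\gamma>0$, there is $\eta>0$ such that w.o.p.\ all $\eta$-admissible pairs satisfy $|L^{-2}S-c|\le\gamma$.
\end{definition}

Admissible pairs exist w.o.p., since an SMT for $\Phi\cap Q_L$ has length at most $F_0(\Phi,Q_L)$. Linear combinations of stable statistics are stable. Stability is also preserved under \emph{approximation}, in the following sense. Suppose that for every $\gamma>0$ there are a stable $S'$ and $\eta>0$ such that w.o.p.\ $|S-S'|\le\gamma L^2$ for all $\eta$-admissible pairs. Then the limits of the $S'$ converge as $\gamma\to0$, and $S$ is stable.

\begin{lemma}\label{lem:stable}
For every weight $w$ and every current $\varphi$, the statistics
\[
\sum_{z\in X\cap Q_L}w_z(X)\qquad\text{and}\qquad J:=\sum_{z\in X\cap Q_L}w_z(X)\sum_{e\ni z}\varphi(\nu(e,z))
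\]
are stable. The limit of the first one is $\E w(\Phi)$.
\end{lemma}

\begin{proof}
Let $R$ be the range of $w$. With $\Phi$ in place of $X$, group the terms of the first statistic by unit squares. This gives a sum of finitely dependent variables with all moments, which is within $\gamma L^2$ of $L^2\E w(\Phi)$ w.o.p. Passing from $\Phi$ to $X$ affects only the points within distance $R$ of $\partial Q_L$ or of $(X\triangle\Phi)\cap Q_L$. The boundary accounts for $O(L)$ points of $\Phi$ w.o.p. Call $z\in\Phi$ crowded if $\#(\Phi\cap B(z,2R))>m$. By the case already treated, for large $m$ there are at most $\gamma L^2$ crowded points in $Q_L$ w.o.p. Every changed point affects at most $m$ points of $\Phi$ that are not crowded. Taking $\eta\le\gamma/m$ proves the first assertion.

For $J$, first assume that $w(\xi)=0$ whenever $\xi$ meets $B(0,\rho)$, for some $\rho>0$. Dilate the plane by $5/\rho$ and multiply $w$ and $\varphi$ by constants. We are then in the setting of Section~\ref{sec:aw} with $\lambda=(\rho/5)^2$, and in the new units $|T\cap Q_L|\le(\beta(0)+C\eta)L^2$. Let $T'$ consist of $T\cap Q_L$, the boundary $\partial Q_L$ and, if needed, one segment joining them. By~\eqref{eq:force}, Lemma~\ref{lem:Psi} and~\eqref{eq:local}, one has $J=H(X,T',Q_L)+O(L)$. Fix $\eps\ne0$. By parts (i) and (iii) of Lemma~\ref{lem:basic}, w.o.p.\ all $\eta$-admissible pairs satisfy
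\[
\eps H(X,T',Q_L)\ge F_\eps(X,Q_L)-|T'|\ge\big(\beta(\eps)-\beta(0)-C\sqrt\eta\big)L^2 .
\]
Apply this with $\eps$ and $-\eps$. Choose $\eps$ small and then $\eta$ small. Proposition~\ref{prop:diff} shows that $J$ is stable, with limit $\beta'(0)$ in the new units.

A general weight is approximated by $w(\xi)1\{\xi\cap B(0,\rho)=\emptyset\}$. The error in $J$ is at most a constant times the number of terminals in $Q_L$ that have another terminal within distance $\rho$. By the first assertion, this number is stable with limit at most $\pi\rho^2$. So $J$ is stable.
\end{proof}

To pass from directions to full components, we recall Maxwell's formula~\cite{GP} in complex form. Comparing trees through their directions at the terminals is also the basis of the uniqueness theorem of Oblakov~\cite{Ob}.

Let $\Gamma$ be a full component, and let $\nu_a$ be the direction of its edge at $a\in A(\Gamma)$, pointing towards $a$. An edge $e$ with endpoints $v$ and $v'$ has length $\overline{\nu(e,v)}\,v+\overline{\nu(e,v')}\,v'$. Summing over the edges and using conservation at the Steiner points gives
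\begin{equation}\label{eq:maxwell}
\sum_{a\in A(\Gamma)}\overline{\nu_a}\,a=|\Gamma|,\qquad\sum_{a\in A(\Gamma)}\nu_a=0 .
\end{equation}
All edge directions of $\Gamma$ differ by sixth roots of unity. So $\zeta(\Gamma):=\nu_a^6$ does not depend on $a$.

\begin{definition}[Candidates]
A \textbf{candidate} at $z\in X$ is a pair $(A,\omega)$, where $z\in A\subseteq X$, the set $A$ is finite, and $(\omega_a)_{a\in A}$ are sixth roots of unity with $\omega_z=1$ and $\sum_a\omega_a=0$. It is an \textbf{$R$-candidate} if $A\subseteq B(z,R)$. Put
\[
\mu(A,\omega):=\sum_{a\in A}\omega_aa,\qquad u(A,\omega):=\frac{\mu(A,\omega)}{|\mu(A,\omega)|},\qquad\zeta(A,\omega):=u(A,\omega)^6,
\]
with $u:=1$ if $\mu=0$. Two candidates, possibly at different points, are \textbf{equivalent} if they have the same set $A$ and proportional vectors $\omega$.
\end{definition}

These quantities are translation invariant, and equivalent candidates at the same point are equal. A full component $\Gamma$ has its \emph{own} candidate at each $z\in A(\Gamma)$, given by $A=A(\Gamma)$ and $\omega_a=\nu_z\overline{\nu_a}$. By~\eqref{eq:maxwell}, this candidate has $u=\nu_z$ and $\zeta=\zeta(\Gamma)$.

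\begin{lemma}\label{lem:generic}
Let $X$ be $\Phi\cup\{0\}$, or a finite i.i.d.\ sample with a density. Almost surely, inequivalent candidates in $X$ have different values of $\zeta$.
\end{lemma}

\begin{proof}
For inequivalent candidates, $\mu$ and $\mu'$ are nonproportional complex linear forms in the points. Their coefficients sum to zero, so they remain nonzero and nonproportional when one point is fixed at $0$. Thus $(\mu,\mu')$ is a surjective linear map onto $\mathbb C^2$. The set where $\mu\mu'=0$ or $(\mu/\mu')^6$ is real is therefore Lebesgue null. The claim follows by a union bound, using the multivariate Mecke formula in the Poisson case.
\end{proof}

\begin{proposition}\label{prop:count}
For every $h$ as in Theorem~\ref{thm:shape}, the statistic
\[
S_h:=\sum_{z\in X\cap Q_L}\ \sum_{\Gamma\ni z}\frac{h(A(\Gamma))}{\#A(\Gamma)}
\]
is stable. We denote its limit by $\Lambda(h)$.
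\end{proposition}

\begin{proof}
Assume $|h|\le1$. We use parameters $R$, $m$, $R'>4R$ and $\delta$, which will be chosen in this order. Let $X'$ be the set of $z\in X\cap Q_L$ with $\#(X\cap B(z,2R))\le m$. Let $b$ be a continuous function from the unit circle to $[0,1]$ such that $b(1)=1$ and $b(x)=0$ for $|x-1|\ge\delta$. Define
\[
S':=\sum_{z\in X'}\ \sum_{e\ni z}\ \sum_{(A,\omega)}\frac{h(A)}{\#A}\,\re\Big(\nu(e,z)\,\overline{u(A,\omega)}\Big)\;b\Big(\nu(e,z)^6\,\overline{\zeta(A,\omega)}\Big),
\]
where the last sum is over the $R$-candidates at $z$. It has at most $7^m$ terms.

\begin{claim}
The statistic $S'$ is stable.
\end{claim}
\begin{proof}
Approximate $b$ uniformly by a real trigonometric polynomial $\sum_lb_lx^l$. The product of the last two factors then becomes $\re\sum_lb_l\overline u^{\,6l+1}\nu(e,z)^{6l+1}$. The resulting statistic is a finite sum of statistics of the form $J$ in Lemma~\ref{lem:stable}. Terminals have degree at most three, so the claim follows by approximation.
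\end{proof}

The edges at a terminal $z$ correspond to the full components $\Gamma\ni z$. Call $(z,\Gamma)$ a \emph{false match} if some $R$-candidate at $z$, other than the own candidate of $\Gamma$, satisfies $|\zeta(A,\omega)-\zeta(\Gamma)|<\delta$. If $z\in X'$ and $(z,\Gamma)$ is not a false match, then its contribution to $S'$ is exactly
\begin{equation}\label{eq:exact}
\frac{h(A(\Gamma))}{\#A(\Gamma)}\,1\{A(\Gamma)\subseteq B(z,R)\}.
\end{equation}
Call $z$ \emph{degenerate} if two inequivalent candidates with point sets in $B(z,2R')$ have values of $\zeta$ within distance $2\delta$. Call $z\in X'$ \emph{good} if it is not degenerate and $B(z,2R')\subseteq Q_L$.

\begin{claim}\label{cl:false}
The number of false matches $(z,\Gamma)$ with $z$ good is at most $2m|T\cap Q_L|/R'$.
\end{claim}
\begin{proof}
Fix $\Gamma$, and let $W$ be the set of good $z$ for which $(z,\Gamma)$ is a false match. If $z\in W$, then $A(\Gamma)\not\subseteq B(z,2R')$. Otherwise, the own candidate of $\Gamma$ and the matching candidate would make $z$ degenerate.

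Suppose that $z,z'\in W$ and $2R\le|z-z'|\le R'$. The matching candidates at $z$ and $z'$ have disjoint point sets, both contained in $B(z,2R')$. Their values of $\zeta$ are both within $\delta$ of $\zeta(\Gamma)$. So $z$ is degenerate, a contradiction.

Take a maximal subset $W_0\subseteq W$ with mutual distances at least $2R$. Since $W_0\subseteq X'$, one has $\#W\le m\#W_0$. By the previous paragraph, the discs $B(z,R'/2)$ for $z\in W_0$ are disjoint. They lie in $Q_L$, and $\Gamma$ has length at least $R'/2$ in each of them. Thus $\#W\le2m|\Gamma\cap Q_L|/R'$. Summing over $\Gamma$ proves the claim.
\end{proof}

We now bound $|S_h-S'|$ for admissible pairs, using $|T\cap Q_L|\le(\beta_0+1)L^2$. Fix $\gamma>0$. There are four sources of error.
\begin{itemize}
\item The indicator in~\eqref{eq:exact} may vanish at a good terminal. Then $|\Gamma\cap Q_L|\ge R$. The terms of $S_h$ belonging to one component have total absolute value at most $1$. So this error is at most $|T\cap Q_L|/R$, which is at most $\gamma L^2$ for large $R$.
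\item Each terminal of $(X\cap Q_L)\setminus X'$ contributes at most $3$. By Lemma~\ref{lem:stable}, their number is stable with a limit that tends to $0$ as $m\to\infty$. Choose $m$ such that this limit is less than $\gamma/3$.
\item Each false match at a good terminal contributes at most $7^m+1$. By Claim~\ref{cl:false}, the total is at most $\gamma L^2$ for large $R'$.
\item Each terminal of $X'$ that is not good contributes at most $3(7^m+1)$. By Lemmas~\ref{lem:stable} and~\ref{lem:generic}, the number of degenerate terminals is stable with a limit that tends to $0$ as $\delta\to0$. The number of terminals within $2R'$ of $\partial Q_L$ is at most $\eta L^2+O(L)$ w.o.p.
\end{itemize}
Hence, for small $\delta$ and then small $\eta$, w.o.p.\ all $\eta$-admissible pairs satisfy $|S_h-S'|\le4\gamma L^2$. So $S_h$ is stable by approximation.
\end{proof}

Define $\alpha_k:=\Lambda(1\{\#A=k\})$ and $\sigma:=1-\Lambda(1)$.

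\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Let $L:=\sqrt n$ and $X:=L\{U_1,\ldots,U_n\}$. By adding or deleting points, couple $X$ with a Poisson process $\Phi=\Phi_n$ such that w.o.p.\ they differ in at most $n^{2/3}$ points of $Q_L$. An SMT for $X$ has length at most $F_0(X,Q_L)$. So Lemma~\ref{lem:basic} and the Borel--Cantelli lemma show the following. Almost surely, for every $\eta>0$ and every sequence $T_n$ as in the theorem, the pair $(X,LT_n)$ is eventually $\eta$-admissible. Since $X\subseteq Q_L$, the sum in the theorem equals $S_h$. Its convergence follows from Proposition~\ref{prop:count} and the Borel--Cantelli lemma. The last assertion follows from~\eqref{eq:euler}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varrho$ be the density. Let $h$ be $1$ or $1\{\#A=k\}$; both are invariant under scaling. Fix $\gamma>0$ and a small $\eta>0$. Tile the plane by equal squares so small that the function $\bar\varrho$, obtained by averaging $\varrho$ over each square, satisfies $\int|\varrho-\bar\varrho|\le\eta^2$. One can then select finitely many squares $Q$ of positive mass, with total mass at least $1-2\eta$, such that $\int_Q|\varrho-\bar\varrho|\le\eta\int_Q\varrho$ for each of them.

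Map a selected square $Q$ onto $Q_L$ by a similarity, where $L^2=n\int_Q\varrho$. Let $(X,T)$ be the image of the sample and of $T_n$. A sample point conditioned to lie in $Q$ can be coupled with a uniform point of $Q$ so that they differ with probability at most $\eta/2$. After adjusting the number of points, one obtains a Poisson process $\Phi$ with $\#((X\triangle\Phi)\cap Q_L)\le2\eta L^2$ w.o.p. In the minimal tree $T$, the part $T\cap Q_L$ can be replaced by any competitor for $F_0(X,Q_L)$. So, by Lemma~\ref{lem:basic}, w.o.p.
\[
|T\cap Q_L|\le F_0(X,Q_L)\le(\beta_0+C\sqrt\eta)L^2 .
\]
Thus $(X,T)$ is $C\sqrt\eta$-admissible. If $\eta$ is small enough in terms of $\gamma$ and $h$, Proposition~\ref{prop:count} gives $|S_h-\Lambda(h)L^2|\le\gamma L^2$ w.o.p.

Sum this over the selected squares. At most $3\eta n$ terminals lie outside them w.o.p., and each contributes at most $3$. By the Borel--Cantelli lemma, and since $\gamma$ and $\eta$ can be arbitrarily small, $n^{-1}\sum_\Gamma h(A(\Gamma))\to\Lambda(h)$ a.s. With~\eqref{eq:euler}, this proves the convergence of $s(T_n)/n$ and $N_k(T_n)/n$. At most $n/k$ components have more than $k$ terminals, and hence $\sum_k\alpha_k=\Lambda(1)=1-\sigma$.

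A terminal of degree three would belong to distinct full components with the same value of $\zeta$. By Lemma~\ref{lem:generic}, this a.s.\ does not happen. So exactly $\sum_kN_k(T_n)-1$ terminals have degree two, and the others are leaves. This proves the assertion on degrees. It remains to show that $0<\sigma<1$. For this, we use $n$ uniform points in $Q_{\sqrt n}$.

\begin{claim}
One has $\sigma>0$.
\end{claim}
\begin{proof}
Consider a terminal $z$ such that $B(z,3)$ contains exactly two other terminals, which form with $z$ an acute triangle with sides shorter than $1$. By Lemma~\ref{lem:stable}, such terminals have a positive limiting frequency. Every edge on the path in the SMT between two vertices of this triangle is shorter than $1$, since otherwise it could be exchanged for a side. If $B(z,2)$ contained no Steiner point, these paths would visit only the three vertices. The SMT would then contain two sides of the triangle, which contradicts the angle condition. So $B(z,2)$ contains a Steiner point. Each Steiner point arises in this way from a bounded number of terminals $z$.
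\end{proof}

\begin{claim}
One has $\sigma<1$.
\end{claim}
\begin{proof}
Let $\mathcal L(Y)$ be the length of an SMT for $Y$. Call $x$ \emph{cheap} for $Y$ if $\dist(x,Y)\ge2$ and $\mathcal L(Y\cup\{x\})<\mathcal L(Y)+\frac1{128}$. A cheap point is not a leaf of any SMT $T$ for $Y\cup\{x\}$. Indeed, otherwise $|p_x(T)|=1$ by~\eqref{eq:force}, and $|T\cap B(x,2)|\le16$ as in~\eqref{eq:16}. Then~\eqref{eq:deform} with $y=-p_x(T)/64$ gives $\mathcal L(Y)\le|T|-\frac1{128}$.

Let $Y$ consist of the first $n-1$ points. Suppose that $a\in Y$ is at distance more than $7$ from the rest of $Y$ and from the boundary of the square. An SMT for $Y$ crosses $\partial B(a,3)$, and all points within distance less than $\frac1{128}$ of the crossing are cheap. The discs obtained from different points $a$ are disjoint, and the expected number of such $a$ is of order $n$. So the $n$-th point is cheap for $Y$ with probability at least some $c>0$, for all large $n$. By exchangeability, the expected proportion of terminals that are cheap for the others is at least $c$. The proportion of non-leaves tends to $1-\sigma$ a.s., and hence $1-\sigma\ge c$.
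\end{proof}
This completes the proof of the theorem.
\end{proof}

\section{Problems}\label{sec:problems}

Theorem~\ref{thm:main} shows that the size of a uniformly chosen full component has a limiting distribution. For the component seen from a uniformly chosen terminal, \eqref{eq:euler} only gives $\sum_k(k-1)\alpha_k\le1$. Does equality hold? Our proof allows a positive fraction of the terminals to lie in components of diverging size, which is why Claim~\ref{cl:false} is needed.

We determine the frequencies of single full components, but not the joint law of neighboring ones. Does the SMT have a local weak limit, and is the limit a function of the Poisson process, as it is for the minimal spanning tree~\cite{AS}?

Lemma~\ref{lem:AW} uses that the perimeter of a square has the order of the square root of its area. Does Theorem~\ref{thm:main} hold in dimensions three and higher? The proof also gives no rate of convergence. Are the fluctuations of $s(T_n)$ Gaussian and of order $\sqrt n$?

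\end{document}
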